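\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\id{\mathrm{id}}
\def\im{\operatorname{im}}
\def\eps{\varepsilon}

\begin{document}

\title[Simple dendriform and pre-Lie algebras]{Simple dendriform algebras, simple pre-Lie algebras and quadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that classifying simple finite-dimensional dendriform algebras, pre-Lie algebras or complete pre-Lie algebras is as hard as classifying all algebras of the same kind. Over any field, every dendriform algebra of dimension $n$ is embedded in a simple one of dimension $3n+3$, and every pre-Lie algebra of dimension $n$ in a simple one of dimension $5n+5$. In both cases the simple algebra determines the original one, and the second embedding preserves completeness. It follows that each of the three classes contains $q^{\Theta(N^3)}$ simple algebras of dimension $N$ over the field with $q$ elements. Compact complete affine solvmanifolds with a simple pre-Lie algebra and of arbitrarily large derived length are also obtained.
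\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the problem of classifying finite-dimensional simple objects in three related classes: dendriform algebras \cite{Lod}, pre-Lie algebras \cite{Vin} and complete pre-Lie algebras \cite{Seg}.

A {\em pre-Lie} or {\em left-symmetric algebra} over a field $\KK$ is a vector space $P$ with a bilinear product whose associator $(a,b,c)=(ab)c-a(bc)$ satisfies
\begin{equation}\label{pre.Lie}
(a,b,c)=(b,a,c), \qquad \mbox{for all $a,b,c\in P$.}
\end{equation}
The commutator then makes $P$ into a Lie algebra, which we denote by $P^-$. Write $L_a(b)=ab$ and $R_a(b)=ba$. Equation \eqref{pre.Lie} says that $L$ is a representation of $P^-$. The algebra $P$ is {\em complete} if, after extension of scalars to the algebraic closure of $\KK$, every $R_a$ is nilpotent or, equivalently,
\begin{equation}\label{complete}
\det(\id+R_a)=1, \qquad \mbox{for all $a$.}
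\end{equation}
Real pre-Lie algebras correspond to left-invariant affine structures on simply connected Lie groups, and the complete ones to simply transitive affine actions; see \cite{Seg}, \cite{Bur:sur}.

A {\em dendriform algebra} \cite[Section~5]{Lod} is a vector space $D$ with bilinear operations $\prec$ and $\succ$ such that, with $a*b=a\prec b+a\succ b$,
\begin{subequations}\label{dend}
\begin{gather}
(a\prec b)\prec c = a\prec (b*c), \label{dend.1}\\
(a\succ b)\prec c = a\succ (b\prec c), \label{dend.2}\\
(a*b)\succ c = a\succ (b\succ c). \label{dend.3}
\end{gather}
\end{subequations}
The product $*$ is associative, and \eqref{dend} states that $\prec$ and $\succ$ are a right and a left action of $(D,*)$ on $D$ which commute with each other.

Simple associative and Lie algebras over $\mathbb{C}$ fall into finitely many isomorphism classes in each dimension. So do simple Novikov algebras, which form a subclass of pre-Lie algebras, by a theorem of Zelmanov \cite{Zel}. The classification of simple pre-Lie algebras, and in particular of the complete ones, has remained an open problem; see the survey \cite{Bur:sur}. Burde \cite{Bur:sim} classified complex simple complete pre-Lie algebras in dimensions up to four and exhibited families in higher dimensions. Mizuhara \cite{Miz} obtained further simple algebras by adjoining one element to an algebra equipped with a suitable derivation and bilinear form. For more recent structural results and examples see \cite{PUZ}. The result closest to ours is due to Pozhidaev \cite{Poz}. His {\em endomorph} construction embeds a pre-Lie algebra of dimension $n$, apart from a degenerate case, in a simple one of dimension $n^2+n$. An endomorph contains a full matrix algebra, so it is never complete, and the endomorphs of dimension $N$ depend on at most $N^{3/2}$ parameters.

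In this article we show that in each of the three classes the classification problem has a negative answer: the isomorphism problem for arbitrary algebras reduces to that for simple algebras, at the cost of multiplying the dimension by a constant. The tool is an extension by a module whose elements multiply back into the algebra. Dendriform algebras are treated in Theorem~\ref{thm.dend} and pre-Lie algebras in Theorem~\ref{thm.pre}. In Section~\ref{sec.cons} we deduce that the three problems are wild and determine the order of growth of the logarithm of the number of simple algebras over a finite field. Finally, we realise some of the complete algebras on compact manifolds.

All algebras and modules are finite-dimensional over an arbitrary field $\KK$, unless the field is specified. An {\em ideal} is a subspace stable under left and right multiplication for each of the operations. An algebra is {\em simple} if its operations are not all zero and it has no ideals other than $0$ and itself. Modules over associative algebras are unital only where this is stated.

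\section{Simple dendriform algebras}\label{sec.dend}
In this section we define quadratic extensions of dendriform algebras and use them to embed an arbitrary dendriform algebra in a simple one.

\begin{lemma}\label{lem.dend}
Let $E$ be a dendriform algebra and $V$ a bimodule over $(E,*)$. Let $\mu:V\times V\to E$ be a bilinear map such that, for all $a\in E$ and $v,w\in V$,
\begin{subequations}\label{mu}
\begin{gather}
\mu(av,w)=a\succ\mu(v,w), \label{mu.1}\\
\mu(va,w)=\mu(v,aw), \label{mu.2}\\
\mu(v,wa)=\mu(v,w)\prec a. \label{mu.3}
\end{gather}
\end{subequations}
Then $E\oplus V$ is a dendriform algebra with the operations
\begin{subequations}\label{ext}
\begin{gather}
(a+v)\succ(b+w)=a\succ b+\mu(v,w)+aw, \\
(a+v)\prec(b+w)=a\prec b-\mu(v,w)+vb.
\end{gather}
\end{subequations}
It contains $E$ as a subalgebra and is called a {\em quadratic extension} of $E$.
\end{lemma}
\begin{proof}
The map $\mu$ cancels in the sum of the two operations, so
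$$
(a+v)*(b+w)=a*b+aw+vb.
$$
Take $x=a+u$, $y=b+v$, $z=c+w$, with $a,b,c\in E$ and $u,v,w\in V$. Then
\begin{align*}
(x\prec y)\prec z&=(a\prec b)\prec c-\mu(u,v)\prec c-\mu(ub,w)+(ub)c,\\
x\prec(y*z)&=a\prec(b*c)-\mu(u,vc)-\mu(u,bw)+u(b*c),
\end{align*}
and these agree by \eqref{mu.2} and \eqref{mu.3}. Next,
\begin{align*}
(x\succ y)\prec z&=(a\succ b)\prec c+\mu(u,v)\prec c-\mu(av,w)+(av)c,\\
x\succ(y\prec z)&=a\succ(b\prec c)+\mu(u,vc)-a\succ\mu(v,w)+a(vc),
\end{align*}
which agree by \eqref{mu.1} and \eqref{mu.3}. Finally,
\begin{align*}
(x*y)\succ z&=(a*b)\succ c+\mu(av,w)+\mu(ub,w)+(a*b)w,\\
x\succ(y\succ z)&=a\succ(b\succ c)+a\succ\mu(v,w)+\mu(u,bw)+a(bw),
\end{align*}
which agree by \eqref{mu.1} and \eqref{mu.2}.
\end{proof}

The lemma will be applied after a unit for $*$ has been adjoined.

\begin{lemma}\label{lem.unit}
Let $D$ be a dendriform algebra. Then $D^+=D\oplus\KK e$ is a dendriform algebra with the operations
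\begin{subequations}\label{unit}
\begin{gather}
(a+\alpha e)\succ(b+\beta e)=a\succ b+\alpha b+\alpha\beta e,\\
(a+\alpha e)\prec(b+\beta e)=a\prec b+\beta a,
\end{gather}
\end{subequations}
where $a,b\in D$ and $\alpha,\beta\in\KK$.
\end{lemma}
\begin{proof}
The sum of the operations \eqref{unit} is the product of the algebra obtained by adjoining the unit $e$ to $(D,*)$. Let $\eps:D^+\to\KK$ be its character $a+\alpha e\mapsto\alpha$. The commuting actions $\succ$ and $\prec$ of $(D,*)$ on $D$ extend to a unital $(D^+,*)$-bimodule structure on $D$. Make $\KK e$ into a bimodule with the left action given by $\eps$ and the zero right action. The two actions on the direct sum of these bimodules are exactly \eqref{unit}. Hence \eqref{dend} holds.
\end{proof}

\begin{definition}\label{def.S}
Let $D$ be a dendriform algebra and $M$ a unital right $(D^+,*)$-module, possibly zero. Define two $(D^+,*)$-bimodules as follows.
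\begin{enumerate}
\item[(a)] $Y$ is the direct sum of the right regular module and $M$, with the left action $ay=\eps(a)y$.
\item[(b)] $X$ is the dual vector space of $Y$, with the left action $(a\xi)(y)=\xi(ya)$ and the zero right action.
\end{enumerate}
We denote by $S(D,M)$ the quadratic extension of $D^+$ by $V=Y\oplus X$ associated to
\begin{equation}\label{mu.S}
\mu(y_1+\xi_1,y_2+\xi_2)=\xi_2(y_1)e, \qquad y_i\in Y,\ \xi_i\in X,
\end{equation}
and we write $S(D)=S(D,0)$.
\end{definition}

The map \eqref{mu.S} satisfies \eqref{mu.1}, because $a\succ e=\eps(a)e$. Condition \eqref{mu.2} is the definition of the left action on $X$. Both sides of \eqref{mu.3} vanish, since the right action on $X$ is zero and $e\prec D^+=0$. Thus $S(D,M)$ is well defined.

\begin{theorem}\label{thm.dend}
Let $D$ be a dendriform algebra of dimension $n$. Then:
\begin{enumerate}
\item $S(D,M)$ is a simple dendriform algebra of dimension $3n+3+2\dim M$, which contains $D$ as a subalgebra.
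\item If $S(D,M)\cong S(D_1,M_1)$, then $D\cong D_1$. In particular, $S(D)\cong S(D_1)$ if and only if $D\cong D_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $S=S(D,M)$. The element $e$ acts as the identity from the left on each of $D^+$, $Y$ and $X$, so
\begin{equation}\label{left.unit}
e\succ z=z, \qquad \mbox{for all $z\in S$.}
\end{equation}

(1) Only simplicity needs a proof. Let $I$ be an ideal that contains a non-zero element $z=a+y+\xi$, where $a\in D^+$, $y\in Y$, $\xi\in X$. For all $y_1\in Y$ and $\xi_1\in X$,
\begin{equation}\label{test}
z\prec\xi_1=-\xi_1(y)e, \qquad y_1\succ z=\xi(y_1)e.
\end{equation}
Therefore $e\in I$ whenever $y\neq0$ or $\xi\neq0$. If $y=0$ and $\xi=0$, let $y_0\in Y$ be the unit of the regular summand. Then $y_0\prec z=y_0a$ is a non-zero element of $I\cap Y$, and $e\in I$ by the previous case. Hence $I=S$ by \eqref{left.unit}.

(2) We describe $D$ in terms of the operations of $S$ alone. Take $z=a+\alpha e+y+\xi$, now with $a\in D$. Then
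\begin{equation}\label{proj}
z\prec e=a+y,
\end{equation}
while $e\prec S=0$ and $X\prec S=X\succ S=0$. Together with \eqref{left.unit} this gives
$$
\{z\mid z\prec S=0\}=\KK e\oplus X, \qquad \{z\mid z\prec S=z\succ S=0\}=X.
$$
The left units for $\succ$ that lie in $\KK e\oplus X$ are the elements $f=e+\xi$ with $\xi\in X$. If $\xi\neq0$, then $e\in S\succ f$ by \eqref{test}, so $S\succ f\not\subseteq\KK f$. On the other hand, $S\succ e=\KK e$. Thus both $X$ and $e$ are determined by the operations. By \eqref{test} and \eqref{proj}, so is
$$
D=\{z\in S\mid z\prec e=z,\ z\prec X=0\}.
$$
Consequently, any isomorphism $S(D,M)\to S(D_1,M_1)$ maps $D$ onto $D_1$. Conversely, the definition of $S(D)$ involves no choices, so an isomorphism $D\to D_1$ extends to an isomorphism $S(D)\to S(D_1)$.
\end{proof}

\section{Simple pre-Lie algebras}\label{sec.pre}
This section has two parts. The first introduces quadratic extensions of pre-Lie algebras. The second constructs a simple extension, with a semisimple derivation taking the role of the unit $e$, so that completeness is not lost.

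\subsection{Quadratic extensions}
The product below is of the kind familiar from Vinberg's algebras of homogeneous convex domains \cite{Vin}. The use of a derivation together with a symmetric form to force simplicity is due to Burde \cite{Bur:sim} and Mizuhara \cite{Miz}.

\begin{lemma}\label{lem.pre}
Let $E$ be a pre-Lie algebra and $V$ a module over the Lie algebra $E^-$. Let $\mu:V\times V\to E$ be a symmetric bilinear map such that
\begin{equation}\label{equiv}
a\mu(v,w)=\mu(av,w)+\mu(v,aw), \qquad \mbox{for all $a\in E$, $v,w\in V$.}
\end{equation}
Then $E\oplus V$ is a pre-Lie algebra with the product
\begin{equation}\label{prod}
(a+v)(b+w)=ab+\mu(v,w)+aw.
\end{equation}
Its Lie algebra is the semidirect product $E^-\ltimes V$, with $V$ abelian.
\end{lemma}
\begin{proof}
For $x=a+u$, $y=b+v$ and $z=c+w$,
\begin{align*}
(xy)z&=(ab)c+\mu(u,v)z+\mu(av,w)+(ab)w,\\
x(yz)&=a(bc)+a\mu(v,w)+\mu(u,bw)+a(bw).
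\end{align*}
By \eqref{equiv},
$$
(x,y,z)=(a,b,c)+\mu(u,v)z-\bigl(\mu(v,aw)+\mu(u,bw)\bigr)+\bigl((ab)w-a(bw)\bigr).
$$
Each of the four terms is unchanged when $x$ and $y$ are swapped. For the last one this is the statement that $V$ is an $E^-$-module. The description of the Lie algebra follows from the symmetry of $\mu$.
\end{proof}

\begin{example}\label{ex.three}
Let $E=\KK h$ with $hh=0$. Let $V$ have a basis $v_+,v_-$ with $hv_\pm=\pm v_\pm$, and set $\mu(v_+,v_-)=h$, $\mu(v_\pm,v_\pm)=0$. Over $\mathbb{C}$, Lemma~\ref{lem.pre} gives the three-dimensional simple complete pre-Lie algebra of \cite{Bur:sim}.
\end{example}

\subsection{The embedding}
Let $P$ be a pre-Lie algebra and $M$ a $P^-$-module, possibly zero. Let $E=P\oplus\KK h$ be the pre-Lie algebra in which $P$ is a subalgebra and $hE=Eh=0$. Take two copies $P'=\{a'\mid a\in P\}$ and $P''=\{a''\mid a\in P\}$ of the vector space $P$, and set
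$$
U=P'\oplus P''\oplus\KK t\oplus\KK s\oplus M.
$$
Let $h$ act on $U$ as the identity. Let $a\in P$ act on $M$ in the given way, and on the other summands by
\begin{equation}\label{action}
ab'=(ab)', \qquad ab''=(ab)'', \qquad at=a'', \qquad as=0.
\end{equation}
Since $L$ is a representation and $a(bt)-b(at)=(ab-ba)''$, this makes $U$ into an $E^-$-module. Its dual $U^*$ carries the action $(a\xi)(u)=-\xi(au)$.

Define $\pi:U\to P$ by $\pi(a')=a$, and $\sigma\in U^*$ by $\sigma(s)=1$. Each of these maps is zero on the remaining summands of $U$. For all $a\in P$ and $u\in U$,
\begin{equation}\label{pi}
\pi(au)=a\pi(u), \qquad a\sigma=0.
\end{equation}

\begin{definition}\label{def.T}
Let $V=U\oplus U^*$, and let $\mu:V\times V\to E$ be the symmetric bilinear map that vanishes on $U\times U$ and on $U^*\times U^*$ and satisfies
\begin{equation}\label{mu.T}
\mu(u,\xi)=\xi(u)h+\xi(s)\pi(u), \qquad \mbox{for all $u\in U$, $\xi\in U^*$.}
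\end{equation}
We denote by $T(P,M)$ the resulting pre-Lie algebra $E\oplus V$, and write $T(P)=T(P,0)$.
\end{definition}

To check \eqref{equiv}, take $a\in P$. By \eqref{action} and \eqref{pi},
$$
\mu(au,\xi)+\mu(u,a\xi)=\xi(s)\pi(au)-\xi(as)\pi(u)=\xi(s)\,a\pi(u)=a\mu(u,\xi).
$$
For $a=h$ both sides of \eqref{equiv} vanish, as $h$ acts by $1$ on $U$ and by $-1$ on $U^*$. We note for later use that in $T(P,M)$
\begin{equation}\label{key}
s\sigma=h, \qquad a'\sigma=\sigma a'=a, \qquad \mbox{for all $a\in P$.}
\end{equation}

\begin{lemma}\label{lem.h}
Let $T=T(P,M)$. An element $z\in T$ belongs to $\KK h$ if and only if
\begin{enumerate}
\item[(a)] $Tz=0$,
\item[(b)] $L_z$ is diagonalisable over $\KK$,
\item[(c)] $(\im L_z)(\ker L_z)=0$ and $(\im L_z)(\im L_z)\subseteq\ker L_z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $L_h$ is diagonalisable, with kernel $E$ and image $V$. By \eqref{prod}, the multiples of $h$ therefore satisfy (a)--(c).

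Conversely, let $z$ satisfy (a)--(c). Since $hz=0$, we can write $z=a+\alpha h$ with $a\in P$ and $\alpha\in\KK$. The operator $L_z$ preserves $P$ and acts there as $L_a$, which is thus diagonalisable on $P$. Suppose that $ab=\lambda b$, with $0\neq b\in P$ and $\lambda\neq0$. Then $b\notin\ker L_z$, and
$$
zb'=(\lambda+\alpha)b', \qquad z\sigma=-\alpha\sigma.
$$
Each of the eigenvectors $b'$, $\sigma$ lies in $\im L_z$ or in $\ker L_z$. At least one of them lies in $\im L_z$, since their eigenvalues add up to $\lambda$. By \eqref{key}, $b$ is their product in either order, so $b\in\ker L_z$ by (c). This contradiction shows that $aP=0$. Now
$$
zt=\alpha t+a'', \qquad za''=\alpha a'',
$$
and (b) forces $a=0$.
\end{proof}

\begin{theorem}\label{thm.pre}
Let $P$ be a pre-Lie algebra of dimension $n$. Then:
\begin{enumerate}
\item $T(P,M)$ is a simple pre-Lie algebra of dimension $5n+5+2\dim M$, which contains $P$ as a subalgebra.
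\item $T(P,M)$ is complete if and only if $P$ is complete.
\item If $T(P,M)\cong T(P_1,M_1)$, then $P\cong P_1$. In particular, $T(P)\cong T(P_1)$ if and only if $P\cong P_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $I$ be an ideal that contains a non-zero element $z=a+\alpha h+v$, where $a\in P$ and $v\in V$. If $v\neq0$, then $hz=hv\neq0$. If $v=0$, then $zt=a''+\alpha t\neq0$. In both cases $I\cap V$ contains a non-zero element $v_0$.

The coefficient of $h$ in $\mu$ is the standard non-degenerate form on $U\oplus U^*$. Hence there is $w\in V$ such that $v_0w\in h+P$. It follows that $s=(v_0w)s\in I$, and so $h=s\sigma\in I$. Then $V=hV\subseteq I$, and finally $P\subseteq I$ by \eqref{key}. Thus $I=T(P,M)$.

(2) The construction commutes with extension of scalars, so we may assume that $\KK$ is algebraically closed. Subalgebras of complete algebras are complete, which proves one implication.

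Assume that $P$, and hence $E$, is complete. Take $z=a+v$, with $a\in E$ and $v=u+\xi\in U\oplus U^*$. For all $b\in E$ and $w\in V$,
$$
(\id+R_z)(b+w)=\bigl(b+ba+\mu(w,v)\bigr)+\bigl(bv+w\bigr).
$$
The block $V\to V$ of this operator is the identity. Therefore $\det(\id+R_z)$ equals the determinant of the Schur complement
$$
E\to E, \qquad b\mapsto b+ba-\mu(bv,v).
$$
By \eqref{equiv},
$$
\mu(bv,v)=\mu(bu,\xi)+\mu(u,b\xi)=b\mu(u,\xi).
$$
Thus the Schur complement is the operator $\id+R_{a-\mu(u,\xi)}$ on $E$, which has determinant $1$. This proves \eqref{complete} for $T(P,M)$.

(3) By Lemma~\ref{lem.h}, an isomorphism $T(P,M)\to T(P_1,M_1)$ maps $\KK h$ to $\KK h$. Hence it maps the subalgebra $\ker L_h=P\oplus\KK h$ onto $P_1\oplus\KK h$. Passing to the quotients by the ideal $\KK h$ gives $P\cong P_1$. The converse in the last statement holds because the definition of $T(P)$ involves no choices.
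\end{proof}

\begin{remark}\label{rem.abs}
Since both constructions commute with extension of scalars, $S(D,M)$ and $T(P,M)$ remain simple over every extension field of $\KK$.
\end{remark}

\section{Wildness, enumeration and affine manifolds}\label{sec.cons}
In this section we draw consequences from the two embedding theorems. An associative algebra $A$ is a pre-Lie algebra, which is complete if $A$ is nilpotent. It is also a dendriform algebra, with $a\succ b=ab$ and $a\prec b=0$. Recall that a classification problem is {\em wild} if it contains the problem of classifying pairs of square matrices up to simultaneous similarity.

\begin{corollary}\label{cor.wild}
Over any field, the classification of simple dendriform algebras and that of simple pre-Lie algebras each contain the classification of all associative algebras. The classification of simple complete pre-Lie algebras with metabelian Lie algebra contains that of all commutative nilpotent associative algebras. If $\KK$ is algebraically closed and of characteristic different from $2$, all three problems are wild.
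\end{corollary}
\begin{proof}
Apply Theorems~\ref{thm.dend} and \ref{thm.pre} to associative algebras $A$. If $A$ is commutative, then $E^-$ is abelian, so $T(A)^-$ is metabelian by Lemma~\ref{lem.pre}. For the last statement we use \cite{BLS}: over such a field the classification of local commutative associative algebras whose radical has zero cube is wild. These algebras are isomorphic if and only if their radicals are, and the radicals are commutative and nilpotent.
\end{proof}

The linear bounds on dimension make this quantitative.

\begin{corollary}\label{cor.count}
Let $d_q(N)$, $p_q(N)$ and $c_q(N)$ be the numbers of isomorphism classes of simple dendriform, simple pre-Lie and simple complete pre-Lie algebras of dimension $N$ over $\FF_q$. Then, as $N\to\infty$,
\begin{gather*}
\tfrac{8}{729}N^3-O(N^2)\leq\log_q d_q(N)\leq 2N^3,\\
\tfrac{4}{3375}N^3-O(N^2)\leq\log_q c_q(N)\leq\log_q p_q(N)\leq N^3,
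\end{gather*}
where the implied constants do not depend on $q$.
\end{corollary}
\begin{proof}
The upper bounds count structure constants. For the lower bounds, write $\FF_q^n=G\oplus Z$ with $\dim Z=\lfloor n/3\rfloor$. The bilinear maps $G\times G\to Z$ form a space of dimension $r=\frac{4}{27}n^3-O(n^2)$. Extend them to $\FF_q^n$ by zero whenever an argument lies in $Z$. All iterated products then vanish. Hence each such map defines a complete pre-Lie algebra, and each pair of them defines a dendriform algebra. As $GL_n(\FF_q)$ has at most $q^{n^2}$ elements, we obtain at least $q^{r-n^2}$ and $q^{2r-n^2}$ isomorphism classes, respectively.

In the dendriform case choose the largest $n$ for which $N-3n-3$ is a non-negative even number $2k$, so that $n=N/3-O(1)$. Apply Theorem~\ref{thm.dend} with $M=\FF_q^k$, on which $D^+$ acts through $\eps$. In the pre-Lie case do the same with $N-5n-5$, and apply Theorem~\ref{thm.pre} with the trivial module $M=\FF_q^k$.
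\end{proof}

A real complete pre-Lie algebra $T$ defines a simply transitive affine action of the simply connected Lie group $G$ with Lie algebra $T^-$ \cite{Seg}. If $\Gamma$ is a discrete cocompact subgroup of $G$, then $\Gamma\backslash G$ is a compact complete affine manifold, which we say is {\em modelled on} $T$. The module $M$ can be chosen so that $\Gamma$ exists.

\begin{proposition}\label{prop.compact}
Let $P$ be a real complete pre-Lie algebra which has rational structure constants in some basis and whose left multiplications are nilpotent. Then there is a simple complete pre-Lie algebra $T\supseteq P$, of dimension $9\dim P+9$ and with solvable Lie algebra, on which a compact complete affine manifold is modelled.
\end{proposition}
\begin{proof}
Let $U_0=P'\oplus P''\oplus\RR t\oplus\RR s$, viewed as a $P^-$-module, and set $T=T(P,U_0^*)$. By Theorem~\ref{thm.pre}, $T$ is simple, complete and of the stated dimension.

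The $P^-$-module $U=U_0\oplus U_0^*$ is self-dual. Hence $V\cong U\otimes\RR^2$, where $P^-$ acts on the first factor and $h$ acts on the second by $\operatorname{diag}(1,-1)$. By \eqref{action}, $P^-$ acts on $U$ faithfully and by nilpotent operators, and this action is defined over $\mathbb{Q}$. Its exponential is therefore a unipotent algebraic group $H\subseteq GL(U)$ defined over $\mathbb{Q}$, which is simply connected with Lie algebra $P^-$. If $U_\ZZ$ is the lattice spanned by a rational basis of $U$, then $H_\ZZ=H\cap GL(U_\ZZ)$ is discrete and cocompact in $H$; see \cite[Chapter~II]{Rag}.

Choose $\tau>0$ with $2\cosh\tau=3$. The matrix $\exp\bigl(\tau\operatorname{diag}(1,-1)\bigr)$ has trace $3$ and determinant $1$. It is thus conjugate to an element of $SL_2(\ZZ)$, and so maps some lattice $\Lambda\subset\RR^2$ onto itself. By Lemma~\ref{lem.pre}, the simply connected group with Lie algebra $T^-$ is the solvable group
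$$
G=(H\times\RR)\ltimes(U\otimes\RR^2).
$$
The subgroup $\Gamma=(H_\ZZ\times\tau\ZZ)\ltimes(U_\ZZ\otimes\Lambda)$ is discrete and cocompact in $G$.
\end{proof}

\begin{example}\label{ex.triangular}
Let $P$ be the associative algebra of strictly upper triangular real $m\times m$ matrices. Then $P^-$ has derived length $\lceil\log_2m\rceil$. Hence Proposition~\ref{prop.compact} gives compact complete affine solvmanifolds modelled on simple pre-Lie algebras whose Lie algebras have arbitrarily large derived length.
\end{example}

\section{Conclusions}
We have shown that simplicity does not make dendriform, pre-Lie or complete pre-Lie algebras any easier to classify. A classification of the simple algebras up to dimension $3n+3$ in the dendriform case, or $5n+5$ in the pre-Lie cases, would include a classification of all algebras of dimension $n$. A list of the kind known for associative, Lie or Novikov algebras can therefore be expected only under further assumptions, and by Corollary~\ref{cor.wild} it is not enough to require completeness and a metabelian Lie algebra.

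The exponent $3$ in Corollary~\ref{cor.count} is sharp, but we make no such claim for the constants. Two questions remain open:
\begin{enumerate}
\item[(a)] What are the smallest factors that can replace $3$ and $5$ in the two embedding theorems?
\item[(b)] Do $N^{-3}\log_qd_q(N)$, $N^{-3}\log_qp_q(N)$ and $N^{-3}\log_qc_q(N)$ converge, and are the last two limits equal?
\end{enumerate}

\end{document}
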